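\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sm}{\mathsf m}

\title{Sharp Switching Rates for Noisy Limit Cycle Systems at the Breakdown of Phase Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Additive noise in one coordinate can make a strongly attracting limit cycle switch between metastable states and even reverse its rotation. Schwemmer and Newby explained this with a formal phase reduction, and observed that the reduction fails where the drift and diffusivity of the phase vanish together. Here we analyze the full system through this singular point. In any dimension, we prove that the stationary flux lies between the fluxes of two explicit phase models whose drifts differ by $O(\gamma^{-1}\log^2\gamma)$, where $\gamma$ is the rate of attraction. From this we obtain a sharp scaling law for the flux and locate the reversal to within $O(1/\gamma)$. We also show that the phase jumps converge to a random walk with explicit rates. For the Stuart--Landau oscillator with shear $c$, the flux at the singular point has order $\gamma^{-|c^2-1|/(2c^2+2)}$, or $1/\log^2\gamma$ if $c=1$. For the antirotating oscillator it has order $\gamma^{-1/2}$, and the stationary phase density tends to a bounded sawtooth instead of the predicted delta function.
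\end{abstract}

\noindent{\bf AMS Subject Classification:} 60H10, 60J60, 34E15

\noindent{\bf Key words:} limit cycle oscillator, phase reduction, bistable switching, degenerate diffusion

\section{Introduction}

A noisy oscillator whose rate of attraction $\gamma$ is large is usually described by a single Ito equation for its phase \cite{YA,TNE}. On bounded time intervals, this reduction is justified by a theorem of Katzenberger \cite{Ka}, and there are finer descriptions for weak noise \cite{BM,AHS}. Less is known about stationary behavior when the noise has order one and the phase diffusivity has zeros. Such zeros are unavoidable for a planar cycle with additive noise in one direction, because the gradient of the phase turns once around as the cycle is traversed.

Newby and Schwemmer \cite{NS} found that moderate noise can cause bistable switching and counterrotation. They then studied two planar models, called counterrotating (CR) and antirotating (AR), by formal asymptotics and simulation \cite{SN}. They called the zeros of the diffusivity \emph{ratchet points}. They related the direction of switching to the Ito drift at these points, and the rate to the size of the diffusivity. When the drift also vanishes at a ratchet point, the reduced phase cannot cross it, although the full system does. They left open how to describe this singular case, which is exactly where the direction of switching changes.

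We solve this problem with estimates that apply to the full system. Amplitude fluctuations add a term $E/\gamma$ to the diffusivity, and we prove that everything else affects the flux no more than a very small change in the drift (Theorem~\ref{th:comp}). This gives the direction of rotation and one formula for the flux, valid however the singular point is approached (Theorem~\ref{th:flux}). The same method gives the law of the switching times (Theorem~\ref{th:walk}) and the stationary density (Theorem~\ref{th:dens}).

The closest rigorous work is that of Freidlin and Koralov \cite{FK1,FK2} and Koralov and Liu \cite{KL}. They add a small, independent, nondegenerate noise to a diffusion with invariant points or surfaces, and obtain power-law transition times. Our exponent $\alpha$ is the one-dimensional case of theirs, and goes back to the moment Lyapunov exponents of \cite{BS}. Related power laws and logarithms occur in noisy intermittency \cite{ACT} and in random hopping models \cite{DSS}. Those results do not cover the oscillator, which has no second noise: the crossings are produced by a fast variable driven by the same Wiener process as the phase. Our proofs use perturbed test functions \cite{PSV}. The new step is an error bound that stays uniform at the ratchet points, where the derivatives of the test functions diverge.

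The paper is organized as follows. We first present the models. Next, we derive the corrected phase model and compare it with the full system. We then compute the flux near the singular point and specialize to the CR and AR systems. Lastly, we determine the switching statistics and the stationary density.

\section{Models}

With $\rho=|X|$ and $W$ a scalar Wiener process, the oscillators of \cite{SN} are
\begin{equation}\label{eq:planar}
\begin{aligned}
dX_1&=[-\omega X_2+\gamma X_1(1-\rho^2)+c\gamma X_2Q(\rho)]\,dt,\\
dX_2&=[\omega X_1+\gamma X_2(1-\rho^2)-c\gamma X_1Q(\rho)]\,dt+\sigma\,dW.
\end{aligned}
\end{equation}
The CR (Stuart--Landau) system has $Q=\rho^2-1$, and the AR system has $Q=\omega(1-\rho)^2$. The parameters $\omega,c,\sigma$ range over compact subsets of $(0,\infty)$.

More generally, we consider a nonexplosive equation in $\mathbb R^n$,
\begin{equation}\label{eq:gen}
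dX=[\gamma A_1(X)+A_0(X)]\,dt+\Sigma\,dW,
\end{equation}
with generator $L$, a constant vector $\Sigma$, and locally Lipschitz fields $A_0,A_1$. The data may depend smoothly on a parameter in a compact set, and the assumptions below are uniform in it. Throughout, $\gamma$ is large, $\eps=\gamma^{-1/2}$, and $C$ denotes constants independent of $\gamma$ and of the parameter.

\medskip
\noindent{\bf (A1)} The field $A_1$ vanishes on a closed curve. Near this curve the fields are smooth, and there are smooth coordinates $\phi\in\mathbb R/2\pi\mathbb Z$, $r\in\mathbb R^{n-1}$ in which the curve is $r=0$ and $A_1\cdot\nabla\phi=0$. Thus
\begin{equation}\label{eq:phir}
d\phi=b\,dt+h\,dW,\qquad dr=(\gamma f+m)\,dt+g\,dW,
\end{equation}
where $b,h,f,m,g$ are functions of $(\phi,r)$ that do not depend on $\gamma$. We assume $f=-\Lambda(\phi)r+O(|r|^2)$, where the eigenvalues of $\Lambda$ have positive real parts.

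\medskip
Write $h_0,g_0$ for the values of $h,g$ at $r=0$. The usual phase model has Ito drift $I(\phi)=b(\phi,0)$ and diffusivity $D=h_0^2/2$. Put $v=\nabla_rh(\phi,0)$, and let $S(\phi)$ solve $\Lambda S+S\Lambda^T=g_0g_0^T$.

\medskip
\noindent{\bf (A2)} The function $h_0$ has zeros $\phi_j$, the ratchet points. They are simple, and $E_j\equiv\frac12v^TSv|_{\phi_j}>0$.

\medskip
\noindent{\bf (A3)} There is a stationary law $\mu_\gamma$ whose mass outside the tube $\cT=\{|r|<\gamma^{-1/4}\}$ is $O(\gamma^{-N})$ for every $N$.

\medskip
Positivity of $E_j$ is automatic at the singular point. Indeed, let $\omega_0=A_0\cdot\nabla\phi$ be the deterministic phase speed. Ito's formula gives $b=\omega_0+\frac12(h\,\partial_\phi h+g\cdot\nabla_rh)$, so $v\cdot g_0=2(I-\omega_0)$ at a ratchet point. Since $v^TSv=\int_0^\infty(v^Te^{-t\Lambda}g_0)^2dt$, we have $E_j>0$ whenever $I(\phi_j)\ne\omega_0(\phi_j)$. In the plane,
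\begin{equation}\label{eq:Eplane}
E_j=(\omega_0-I)^2/\Lambda\qquad\text{at }\phi_j .
\end{equation}

To count rotations, fix a smooth compactly supported one-form $\vartheta$ that equals $d\phi$ near the curve. The \emph{mean frequency} $\Omega$ is the stationary mean drift of $\int\vartheta\circ dX$, and the flux is $J=\Omega/2\pi$. This drift is $O(\gamma)$ everywhere and equals $b$ in $\cT$. Hence, for any choice of $\vartheta$,
\begin{equation}\label{eq:Omega}
\Omega=\int_{\cT}b\,d\mu_\gamma+O(\gamma^{-N})\qquad\text{for every }N.
\end{equation}

We now check the assumptions for \eqref{eq:planar}. Let $\theta$ be the polar angle, and set
\[
r=\rho-1,\qquad \phi=\theta-Y(\rho),\qquad Y(\rho)=c\int_1^\rho\frac{Q(s)\,ds}{s(s^2-1)} .
\]
Then (A1) holds with $\Lambda=2$, $\omega_0=\omega$ and
\[
h=\sigma\Big(\frac{\cos\theta}{\rho}-Y'\sin\theta\Big),\qquad
b=\omega-\frac{\sigma^2}{2}\Big(\frac{\sin2\theta}{\rho^2}+Y''\sin^2\theta+\frac{Y'}{\rho}\cos^2\theta\Big).
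\]
At $\rho=1$, the pair $(Y',Y'')$ is $(c,-c)$ for CR and $(0,c\omega/2)$ for AR. The ratchet points are $\phi_*$ and $\phi_*+\pi$. With $x=\phi-\phi_*$, both systems take the form
\begin{equation}\label{eq:normal}
I=\delta+\kappa\big[\beta\sin^2x+(1-\alpha)\sin x\cos x\big],\qquad D=\kappa\sin^2x,
\end{equation}
with the following constants.
\[
\begin{array}{c|ccccc}
&\phi_*&\delta&\kappa&\alpha&\beta\\ \hline
\text{CR}&\arctan(1/c)&\omega-c\sigma^2/2&\sigma^2(1+c^2)/2&(c^2-1)/(c^2+1)&2c/(1+c^2)\\
\text{AR}&\pi/2&\omega(1-c\sigma^2/4)&\sigma^2/2&-1&c\omega/2
\end{array}
\]
By \eqref{eq:Eplane}, $E_j=(\omega-\delta)^2/2>0$, which gives (A2). For (A3), let $u=\rho^2-1$. Then
\[
Lu^{2N}=2Nu^{2N-1}(\sigma^2-2\gamma\rho^2u)+4N(2N-1)\sigma^2X_2^2u^{2N-2}.
\]
If $\rho^2\le\frac12$, the term containing $\gamma$ dominates the last term, and so $Lu^{2N}\le-2N\sigma^2u^{2N}$. If $\rho^2\ge\frac12$, it dominates both other terms unless $|u|\le C\eps$. Thus $Lu^{2N}\le-u^{2N}/C+C\gamma^{1-N}$ everywhere. By the Lyapunov criterion \cite{Kh}, the process does not explode and has a stationary law, and every stationary law satisfies $\int u^{2N}d\mu_\gamma\le C\gamma^{1-N}$. Markov's inequality gives (A3).

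\section{A Corrected Phase Model Brackets the Flux}

\subsection{Reduction to a Corrected Phase Model}

At a ratchet point, the noise acting on the phase is approximately $v\cdot r\,dW$, and $r$ has covariance close to $S/\gamma$. This suggests the following model. Choose a smooth positive function $E$ with $E(\phi_j)=E_j$, and set
\begin{equation}\label{eq:corr}
D_\gamma=D+E/\gamma,\qquad \bar L_\nu=D_\gamma\,\partial_\phi^2+(I+\nu)\,\partial_\phi ,
\end{equation}
where $\nu$ is a constant with $|\nu|\le\eps$. Let $T$ be a common period of $I$ and $D_\gamma$ that divides $2\pi$. With $\Psi'=(I+\nu)/D_\gamma$, define
\begin{equation}\label{eq:K}
K(x,y)=\frac{e^{\Psi(x)-\Psi(y)}}{D_\gamma(x)},\quad p(y)=\int_{y-T}^yK(x,y)\,dx,\quad \cI=\int_0^Tp,\quad \cA=\int_0^T\Psi' .
\end{equation}
Differentiation gives $D_\gamma p'+(I+\nu)p=1-e^{-\cA}$. So the function $F$ with $F'=Tp/\cI$ has $F-\phi$ periodic and satisfies
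\begin{equation}\label{eq:cell}
\bar L_\nu F=\bar\Omega(\nu)\equiv T(1-e^{-\cA})/\cI .
\end{equation}
This is the classical formula for the mean frequency of a diffusion on a circle \cite{Ri}, and $F$ is its mean-return-time phase \cite{SP}.

\begin{theorem}\label{th:comp}
Assume (A1)--(A3) and fix $R>0$. Suppose that $I(\phi_j)\ge-R\eps$ for all $j$, or that $I(\phi_j)\le R\eps$ for all $j$. Then
\[
\bar\Omega(-\nu)\le\Omega\le\bar\Omega(\nu),\qquad \nu=C\gamma^{-1}\log^2\gamma .
\]
If $|I(\phi_j)|\le R\eps$ for all $j$, the same holds with $\nu=C/\gamma$.
\end{theorem}

The hypothesis holds for all parameter values in the CR and AR systems, since $I(\phi_j)=\delta$ at both ratchet points. The error appears in the drift, so the theorem remains informative when $\Omega$ is very small.

\subsection{Test Functions for the Full System}

The natural length scale for the phase is $\ell=\sqrt{D_\gamma}\asymp|h_0|+\eps$. Since $|D_\gamma'|\le C\ell$, we have $|\ell^{(j)}|\le C\ell^{1-j}$. For $1\le M\le\log\gamma$, we call a pair of functions $F(\phi)$, $w(\phi)>0$ \emph{$M$-regular} if
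\[
|F^{(j+1)}|\le Cw(M/\ell)^j\quad(0\le j\le3),\qquad |w^{(j)}|\le Cw(M/\ell)^j\quad(j=1,2).
\]

\begin{lemma}\label{le:test}
If $(F,w)$ is $M$-regular on an interval, there are functions $F^\pm(\phi,r)$ such that, in the part of $\cT$ over that interval,
\[
|F^\pm-F|\le C_0M^2\eps^2w,\qquad \pm(LF^\pm-\bar L_0F)\le C_0M^2\eps^2w .
\]
\end{lemma}

\begin{proof}
Put $s=1+|r|/\eps$, so that $|h|\le C\ell s$. Taylor expansion gives
\[
LF=IF'+DF''+(F'\nabla_rb|_{r=0}+F''h_0v)\cdot r+\tfrac12F''(v\cdot r)^2+O\big(|r|^2|F'|+(\ell|r|^2+|r|^3)|F''|\big).
\]
Define $G=\eps^2(u\cdot r+r^TBr)$, where the vector $u(\phi)$ and symmetric matrix $B(\phi)$ solve
\[
\Lambda^Tu=F'\nabla_rb|_{r=0}+F''h_0v,\qquad \Lambda^TB+B\Lambda=\tfrac12F''vv^T .
\]
The term $-\gamma\Lambda r\cdot\nabla_rG$ cancels the linear and quadratic terms of the expansion. Moreover,
\[
\tfrac12g_0^T(\nabla_r^2G)g_0=\eps^2\operatorname{tr}\big(B(\Lambda S+S\Lambda^T)\big)=\tfrac12\eps^2(v^TSv)F'' .
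\]
Regularity, together with $|h_0|\le C\ell$ and $\eps\le C\ell$, gives
\[
|\partial_\phi^j\nabla_r^iG|\le CMw(M/\ell)^j\eps^{3-i}s^{2-i}\qquad(i+j\le2).
\]
The remaining terms of $L(F+G)-\bar L_0F$ are therefore bounded by $C\eps^2w$ times the following factors.
\[
\begin{array}{l|l}
\text{the Taylor remainder, and }\gamma(f+\Lambda r)\cdot\nabla_rG&Ms^3\\
m\cdot\nabla_rG,\text{ and }(gg^T-g_0g_0^T):\nabla_r^2G&Ms\\
b\,\partial_\phi G,\text{ and }hg\cdot\nabla_r\partial_\phi G&M^2s^2\\
h^2\partial_\phi^2G&M^3\eps s^4\\
\eps^2(\tfrac12v^TSv-E)F''&M
\end{array}
\]
The last line uses $|\frac12v^TSv-E|\le C|h_0|$. Hence $|L(F+G)-\bar L_0F|\le CM^2\eps^2ws^4$.

To absorb $s^4$, let $\Pi(\phi)$ be the positive definite solution of $\Lambda^T\Pi+\Pi\Lambda=\mathrm{Id}$, and put $Z=w\,(r^T\Pi r)^2$. In $\cT$ we have $\gamma f\cdot\nabla_rZ\le-\gamma w|r|^4/C$, as well as $s^2\le C/\eps$ and $M|r|\le1$. The terms $b\,\partial_\phi Z$ and $h^2\partial_\phi^2Z$ are $O(M^2\eps)\gamma w|r|^4$. The mixed term is $O(Msw|r|^3)=O(M\eps)\gamma w|r|^4+O(w|r|^2)$, and the others are $O(w|r|^2)$. Thus
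\[
LZ\le\eps^2w\,(C-s^4/C).
\]
Take $F^\pm=F+G\pm C_1M^2Z$ with $C_1$ large. The bound on $F^\pm-F$ follows from $|r|^2\le\eps$.
\end{proof}

It is convenient to check regularity in the variable $\xi=\int d\phi/\ell$, in which one period has length $\xi_T\asymp\log\gamma$. We have
\begin{equation}\label{eq:xi}
\bar L_\nu=\partial_\xi^2+a\,\partial_\xi,\qquad a=\frac{I+\nu}{\ell}-\ell',\qquad |\partial_\xi^ja|\le C(1+|a|),\qquad |\partial_\xi^j\ell|\le C\ell .
\end{equation}
Always $|a|\le C/\eps$. If $I(\phi_j)\ge-R\eps$ for all $j$, then $a\ge-C$. If $|I(\phi_j)|\le R\eps$ for all $j$, then $|a|\le C$.

\begin{lemma}\label{le:reg}
Suppose $a\ge-C$, and let $q=\ell p$. Then $\eps/C\le q\le\gamma^C$ and $|\partial_\xi^jq|\le CM^jq$ for $j\le3$, with $M=\log\gamma$. If $|a|\le C$, one may take $M=1$.
\end{lemma}

\begin{proof}
Changing variables in \eqref{eq:K} gives
\[
q(\xi)=\int_0^{\xi_T}e^{-\Phi(\xi,t)}dt,\qquad \Phi(\xi,t)=\int_{\xi-t}^\xi a .
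\]
The bounds on $q$ follow from $-C\le a\le C/\eps$. If $a$ is bounded, then so are the $\xi$-derivatives of $\Phi$, and the last claim follows.

In general $|a|\le a+C$, so \eqref{eq:xi} gives $|\partial_\xi^j\Phi|\le C(\Phi_++\log\gamma)$, where $\Phi_+=\max(\Phi,0)$. Therefore $|\partial_\xi^je^{-\Phi}|\le C(\Phi_++\log\gamma)^je^{-\Phi}$. The set $\{\Phi\le\log\gamma\}$ contributes at most $Cq\log^j\gamma$ to $|\partial_\xi^jq|$. Its complement contributes at most $C\gamma^{-1}\log^{j+1}\gamma\le C\eps\le Cq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Reflecting $\phi$ if necessary, we may assume $a\ge-C$. Let $F$ solve \eqref{eq:cell}. By Lemma~\ref{le:reg}, the pair $(F,F')$ is $M$-regular, uniformly in $|\nu|\le\eps$, and $\gamma^{-C}\le F'\le\gamma^C$. Take $\nu=(C_0+1)M^2\eps^2$. Lemma~\ref{le:test} gives
\[
LF^+\le\bar\Omega(\nu)-\eps^2F'\qquad\text{in }\cT .
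\]
The function $F^+-\phi$ is periodic. Multiply it by a fixed cutoff in $r$. The product has compact support and $C^2$ norm at most $\gamma^C$, and $L$ of it has mean zero under $\mu_\gamma$. By (A3) and \eqref{eq:Omega},
\[
\Omega=\int_{\cT}LF^+d\mu_\gamma+O(\gamma^{-N})\le\bar\Omega(\nu)-\gamma^{-C}+O(\gamma^{-N}).
\]
Here we used that $\bar\Omega(\nu)$, being an average of $I+\nu$, is bounded. Taking $N$ large proves the upper bound. The lower bound follows in the same way from $-\nu$ and $F^-$.
\end{proof}

\section{Amplitude Fluctuations Determine the Flux Near the Singular Point}

We now evaluate the bounds of Theorem~\ref{th:comp}. In addition to (A1)--(A3), we assume the following symmetry, which holds for CR and AR with $T=\pi$. We remove it in Section~\ref{sec:asym}.

\medskip
\noindent{\bf (S)} The functions $I$ and $D$ have period $T$, there is one ratchet point per period, and all the $E_j$ equal a constant $E$, which we use in \eqref{eq:corr}. The phase $x$ is measured from a ratchet point and parametrized so that $D=\kappa x^2+O(x^4)$.

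\medskip
A cubic term in $D$ can always be removed by a smooth change of the phase variable. Define
\begin{equation}\label{eq:par}
\delta=I(0),\quad \alpha=1-\frac{I'(0)}{\kappa},\quad \beta=\frac1\pi\,\mathrm{p.v.}\!\int_{-T/2}^{T/2}\frac{I-\delta}{D}\,dx,\quad \eta=\sqrt{\frac{E}{\kappa\gamma}},\quad \Delta=\frac{\delta}{\kappa\eta}.
\end{equation}
These agree with \eqref{eq:normal}. The singular point is $\delta=0$. There the ratchet point is invariant for the usual phase model, with Lyapunov exponent $-\kappa\alpha$. The number $\eta$ is the width of the layer in which amplitude fluctuations matter. We also write $\lambda=\eta+|\delta|$.

Let $U$ be the primitive of $(I-\delta)/D$ on $(0,T)$ with $U(x)=(1-\alpha)\log x-\pi\beta/2+O(x)$ as $x\downarrow0$. For $\alpha\ne0$, set
\[
P(z)=\int_{-\pi/2}^{\pi/2}e^{zt}\cos^{|\alpha|-1}t\,dt=\frac{2^{1-|\alpha|}\pi\,\Gamma(|\alpha|)}{\big|\Gamma\big(\frac{1+|\alpha|+iz}{2}\big)\big|^2},\qquad
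\cN=\begin{cases}\int_0^Te^{-U}dx,&\alpha>0,\\[3pt] \kappa\int_0^Te^{U}D^{-1}dx,&\alpha<0.\end{cases}
\]
The closed form of $P$ is Cauchy's beta integral \cite[5.12.5]{DLMF}. Finally, define
\begin{equation}\label{eq:k}
k_\pm=\frac{\kappa\,\eta^{|\alpha|}\,e^{\pm\pi(\Delta+\beta)/2}}{P(\Delta)\,\cN}\quad(\alpha\ne0),\qquad
k_\pm=\frac{\kappa}{(1+e^{\mp\pi\Delta})(1+e^{\mp\pi\beta})\log^2\lambda}\quad(\alpha=0).
\end{equation}

\begin{theorem}\label{th:flux}
Assume (A1)--(A3) and (S).
\begin{enumerate}
\item[(i)] The mean frequency $\Omega$ has the sign of $\Delta+\beta$ whenever $|\Delta+\beta|\ge C\eps$. Thus the rotation reverses at $\delta=-\kappa\beta\eta+O(1/\gamma)$.
\item[(ii)] Let $\gamma\to\infty$ and $\delta\to0$ at arbitrary relative rates, with $\alpha$ either bounded away from zero or identically zero. Then
\[
\Omega=T(k_+-k_-)+o(k_++k_-).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
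Adding $\nu$ to $I$ changes $\delta$ but leaves $\alpha,\beta,\eta,U$ unchanged. We therefore study $\nu=0$ first.

\smallskip
\emph{Step 1: the potential.} On $|x|\le T/2$ we have $1/D_\gamma=1/[\kappa(x^2+\eta^2)]+O(1)$. Choosing the additive constant in $\Psi$, we get
\begin{equation}\label{eq:inner}
\Psi(x)=\Delta\arctan(x/\eta)+\tfrac12(1-\alpha)\log(x^2+\eta^2)+O(|x|).
\end{equation}
As $\lambda\to0$, $\Psi'-U'\to0$ locally uniformly in $(0,T)$. Comparing with \eqref{eq:inner} at small fixed $x$ gives
\begin{equation}\label{eq:outer}
\Psi=U+\tfrac\pi2(\Delta+\beta)+o(1)\qquad\text{locally uniformly in }(0,T).
\end{equation}
Next, $\int_{-T/2}^{T/2}\delta/D_\gamma=\pi\Delta+O(\delta)$. The difference
\[
\frac{I-\delta}{D}-\frac{I-\delta}{D_\gamma}=\Big(\frac{1-\alpha}{x}+O(1)\Big)\frac{\eta^2}{x^2+\eta^2}\big(1+O(x^2)\big)
\]
has even part $O(\eta^2/(x^2+\eta^2))$. Hence, uniformly in the parameter,
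\begin{equation}\label{eq:A}
\cA=\pi(\Delta+\beta)+O(\lambda).
\end{equation}

Part (i) now follows, because $\bar\Omega$ has the sign of $\cA$. If $|\Delta|\le1+2\sup|\beta|$, Theorem~\ref{th:comp} applies with $\nu=C/\gamma$, and both the shift of $\Delta$ and the error in \eqref{eq:A} are $O(\eps)$. Otherwise $|\Delta+\beta|\ge(1+|\Delta|)/2$, while both errors are $o(1+|\Delta|)$.

\smallskip
\emph{Step 2: a bound on $K$.} Reflection changes the signs of $\delta$, $\beta$ and $\Omega$ and exchanges $k_\pm$. So we may assume $\delta\ge0$. Let $\|x\|$ be the distance from $x$ to $T\mathbb Z$, and put $\hat\ell=\ell+c_0\delta\asymp\|x\|+\lambda$. We have
\[
\frac{I-\delta}{D_\gamma}=(1-\alpha)\frac{\ell'}{\ell}+O(1),\qquad \Big|\frac{\ell'}{\ell}-\frac{\hat\ell'}{\hat\ell}\Big|\le\frac{Cc_0\delta}{D_\gamma}.
\]
For a small fixed $c_0>0$, it follows that $\Psi'\ge(1-\alpha)\hat\ell'/\hat\ell+\delta/(2D_\gamma)-C$. Thus, for $x<y<x+T$,
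\begin{equation}\label{eq:Kb}
K(x,y)\le C\Big(\frac{\|x\|+\lambda}{\|y\|+\lambda}\Big)^{1-\alpha}\frac1{D_\gamma(x)}\exp\Big(-\int_x^y\frac{\delta}{2D_\gamma}\Big).
\end{equation}
The product of the last two factors has $x$-integral at most $\min(2/\delta,C/\eta)\le C/\lambda$. Therefore
\begin{equation}\label{eq:dom}
\int_{\|x\|\le\lambda}K\,dx\le C\lambda^{-\alpha}(\|y\|+\lambda)^{\alpha-1},\qquad
K\le C\|x\|^{-1-\alpha}(\|y\|+\lambda)^{\alpha-1}\ \text{ if }\|x\|\ge\lambda .
\end{equation}

\smallskip
\emph{Step 3: $k_+\cI\to1$.} Recall that $\cI$ is the integral of $K$ over pairs $x<y<x+T$, taken modulo the period. We fix a small $\zeta>0$, let $\lambda\to0$, and then let $\zeta\to0$. For $\alpha\ne0$, the substitution $x=\eta\tan t$ gives
\begin{equation}\label{eq:beta}
\int_{\mathbb R}\frac{e^{\pm\Delta\arctan(x/\eta)}}{(x^2+\eta^2)^{(1+|\alpha|)/2}}\,dx=\eta^{-|\alpha|}P(\Delta)\ge\frac{e^{\pi\Delta/2}}{C\lambda^{|\alpha|}}.
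\end{equation}
The inequality comes from $\lambda<|x|<2\lambda$. It shows that $|x|>\zeta$ is negligible in \eqref{eq:beta}, and that $1/k_+\ge\lambda^{-|\alpha|}/C$.

Let $\alpha>0$. By \eqref{eq:dom}, pairs with $\|y\|<\zeta$ contribute $O(\zeta^\alpha\lambda^{-\alpha})$, and pairs with $\|x\|>\zeta$ contribute $O_\zeta(1)$. By \eqref{eq:inner}, \eqref{eq:outer} and \eqref{eq:beta}, the remaining pairs contribute
\[
\int_{-\zeta}^{\zeta}\frac{e^{\Psi}}{D_\gamma}\int_\zeta^{T-\zeta}e^{-\Psi}
=\big(1+O(\zeta)+o(1)\big)\frac{P(\Delta)}{\kappa\eta^\alpha}\,e^{-\pi(\Delta+\beta)/2}\int_\zeta^{T-\zeta}e^{-U}.
\]

Let $\alpha<0$. Now pairs with $\|x\|<\zeta$ contribute $O(\zeta^{|\alpha|}\lambda^{-|\alpha|})$, and pairs with $\|y\|>\zeta$ contribute $O_\zeta(1)$. Using also $\Psi(x-T)=\Psi(x)-\cA$, the remaining pairs contribute
\[
\int_{-\zeta}^{\zeta}e^{-\Psi}\int_{\zeta-T}^{-\zeta}\frac{e^{\Psi}}{D_\gamma}
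=\big(1+O(\zeta)+o(1)\big)\frac{P(\Delta)}{\eta^{|\alpha|}}\,e^{-\pi(\Delta+\beta)/2}\int_\zeta^{T-\zeta}\frac{e^{U}}{D}.
\]
In both cases $k_+\cI\to1$.

Let $\alpha=0$. Pairs with $\|x\|$ or $\|y\|$ outside $[\lambda/\zeta,\zeta]$ contribute $O_\zeta(|\log\lambda|)$. For the others, \eqref{eq:inner} and \eqref{eq:A} give $K=(1+O(\zeta))e^{-\chi}/(\kappa\|x\|\|y\|)$. Here $\chi$ contains a term $\pi\Delta$ if $[x,y]$ meets $T\mathbb Z$, and a term $\pi\beta$ if it meets $T/2+T\mathbb Z$. Each of the four combinations has measure $(1+o(1))\log^2\lambda$ under $dx\,dy/(\|x\|\|y\|)$. Summing them gives $k_+\cI\to1$.

\smallskip
\emph{Step 4: the full system.} By \eqref{eq:cell}, \eqref{eq:A} and $k_-=k_+e^{-\pi(\Delta+\beta)}$, the formula in (ii) holds for $\bar\Omega(0)$. The shifts $\pm\nu$ of Theorem~\ref{th:comp} change $\Delta$ by $O(\eps\log^2\gamma)=o(1)$. Since $|P'/P|\le\pi/2$, they change $k_\pm$ by factors $1+o(1)$. So the same formula holds for $\bar\Omega(\pm\nu)$, and hence for $\Omega$.
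\end{proof}

For the form \eqref{eq:normal}, we have $U=\beta(x-\pi/2)+(1-\alpha)\log\sin x$, and so $\cN=P(\beta)$ for either sign of $\alpha$. The CR and AR systems thus share the law
\begin{equation}\label{eq:both}
k_\pm=\frac{\kappa\,\eta^{|\alpha|}\,e^{\pm\pi(\Delta+\beta)/2}}{P(\Delta)P(\beta)},\qquad \eta=\frac{\omega-\delta}{\sqrt{2\kappa\gamma}},\qquad J=\frac{k_+-k_-}{2}+o(k_++k_-).
\end{equation}
In the next two subsections, $c$ and $\omega$ are fixed and $\sigma$ varies.

\subsection{CR System}

The singular point is $c\sigma^2=2\omega$. There, for $c\neq1$,
\[
\Omega\sim\frac{2\pi\omega(1+c^2)}{c}\,\frac{\sinh(\pi\beta/2)}{P(0)P(\beta)}\left(\frac{c\,\omega}{2(1+c^2)\gamma}\right)^{\frac{|c^2-1|}{2(c^2+1)}},\qquad \beta=\frac{2c}{1+c^2}.
\]
For $c=1$, the second formula in \eqref{eq:k} gives $\Omega\sim4\pi\omega\tanh(\pi/2)/\log^2\gamma$. The error of the usual phase model, which predicts zero flux, can therefore decay as slowly as $1/\log^2\gamma$. The rotation is still forward at the singular point, and it reverses at
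\[
c\sigma^2=2\omega\Big(1+\sqrt{\frac{2c\,\omega}{(1+c^2)\gamma}}\,\Big)+O(1/\gamma).
\]

\subsection{AR System}

Here $\alpha=-1$ and $P(z)=2\sinh(\pi z/2)/z$, so
\[
k_\pm=\frac{\delta\beta}{(1-e^{\mp\pi\Delta})(1-e^{\mp\pi\beta})},\qquad \beta=\frac{c\omega}{2},
\]
with the value at $\delta=0$ defined by continuity. In the notation $K_{AR}=c\sigma^2$ of \cite{SN}, the singular point is $K_{AR}=4$. The frequency there and the location of the reversal are
\[
\Omega\sim\frac{\omega^2}{2}\sqrt{\frac c\gamma},\qquad K_{AR}=4+2\omega\sqrt{\frac c\gamma}+O(1/\gamma).
\]
For $\gamma^{-1/2}\ll4-K_{AR}\ll1$, the flux is asymptotically linear in $4-K_{AR}$. The square-root law of \cite{SN}, which takes $c\to\infty$ first, does not describe this range at fixed $c$.

\subsection{Oscillators Without Symmetry}\label{sec:asym}

Without (S), the drift typically vanishes at one ratchet point at a time. The same power law then governs the arrest of the oscillation.

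\begin{proposition}
Assume (A1)--(A3), with at least two ratchet points. Let one be $x=0$, with $D=\kappa x^2+O(x^4)$ near it, and define $\delta,\alpha,\eta,\Delta$ there by \eqref{eq:par}. Let $\phi_-<0<\phi_+$ be the neighboring ratchet points. Suppose that $\gamma\to\infty$ and $\delta\to0$, that $\Delta$ is bounded below, that $\alpha$ is bounded away from zero, and that $I\ge1/C$ at all other ratchet points. Then
\[
\Omega\sim\frac{2\pi\kappa\,\eta^{|\alpha|}e^{\pi\Delta/2}}{P(\Delta)\,\cN_1},\qquad
\cN_1=\begin{cases}\int_0^{\phi_+}e^{-U_1}dx,&\alpha>0,\\[3pt] \kappa\int_{\phi_-}^0e^{U_1}D^{-1}dx,&\alpha<0,\end{cases}
\]
where $U_1'=(I-\delta)/D$ on both sides of $0$ and $U_1=(1-\alpha)\log|x|+o(1)$ as $x\to0$.
\end{proposition}

\begin{proof}
Take $T=2\pi$ and choose $E$ constant near $0$. Then \eqref{eq:inner} holds near $0$. Also $\Psi=U_1+\frac\pi2\Delta\operatorname{sgn}x+o(1)$ locally uniformly in $(\phi_-,\phi_+)\setminus\{0\}$, and $\cA\to\infty$.

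Let $O$ be a small neighborhood of the other ratchet points. On $O$ we have $\Psi'\ge1/(CD_\gamma)$. So \eqref{eq:Kb} holds with the numerator $\delta$ replaced by $\max(\delta,0)$ near $0$, by a positive constant on $O$, and by zero elsewhere. (A negative $\delta$ costs only a bounded factor, since $\Delta$ is bounded below.) Consequently \eqref{eq:dom} holds for $x\notin O$, and $\int_OK\,dx\le C(\|y\|+\lambda)^{\alpha-1}$. The same pairs as in Step 3 are negligible.

If $\alpha>0$, the function $e^{\pi\Delta/2-\Psi}$ is bounded on $[\zeta,2\pi-\zeta]$. It is asymptotic to $e^{-U_1}$ before $\phi_+$ and tends to zero after $\phi_+$. If $\alpha<0$, take $y$ slightly larger than $\phi_-$. Then
\[
e^{\pi\Delta/2}\int_{\zeta-2\pi}^y\frac{e^\Psi}{D_\gamma}\le e^{\pi\Delta/2+\Psi(y)}p(y)\le Ce^{U_1(y)+o(1)},
\]
and $e^{U_1(y)}\to0$ as $y\downarrow\phi_-$. In both cases Step 3 gives $\cI\sim P(\Delta)\cN_1e^{-\pi\Delta/2}/(\kappa\eta^{|\alpha|})$. We conclude as in Step 4.
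\end{proof}

\section{Switching Frequency Follows a Power Law in the Rate of Attraction}

The flux measures only the excess of forward over backward switches. We now show that $k_+$ and $k_-$ are the two rates separately. In this section we assume (A1)--(A3) and (S). We let $\gamma\to\infty$ in such a way that the parameter converges and $\Delta$ has a finite limit. Then $a$ and $\cA$ are bounded. On bounded intervals, the scale density and the speed measure $\sm(dx)=e^\Psi D_\gamma^{-1}dx$ satisfy
\begin{equation}\label{eq:sizes}
e^{-\Psi}\asymp\ell^{\alpha-1},\qquad \sm(dx)\asymp\ell^{-1-\alpha}dx .
\end{equation}

\subsection{Phase Jumps Form a Random Walk}

If $\alpha>0$, the metastable states are the ratchet points, and we put $x_0=0$. If $\alpha<0$, they are the arcs between ratchet points, and we put $x_0=T/2$. Let $x_j=x_0+jT$. A \emph{switch} occurs when the lifted phase reaches a neighbor of the last point $x_j$ that it visited. We stop counting if the process leaves $\cT$.

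\begin{theorem}\label{th:walk}
Suppose that $\alpha$ has a nonzero limit, and start the full system at $(x_0,0)$. Let $k=k_++k_-$. The waiting times between switches, multiplied by $k$, and the directions of the switches converge in finite-dimensional distributions to independent random variables. The waiting times are exponential with mean one, and each switch is forward with probability $\lim k_+/k$.
\end{theorem}

\begin{proof}
In $\cT$ we have $L(r^T\Pi r)^N\le C|r|^{2N-2}-\gamma|r|^{2N}/C\le C\gamma^{1-N}$. So, from an initial amplitude $r_0$, the probability that $|r|$ reaches a level $\varrho\le\gamma^{-1/4}$ by time $t$ is at most
\[
C\varrho^{-2N}\big(|r_0|^{2N}+t\gamma^{1-N}\big).
\]
With probability tending to one, $|r|$ therefore stays below $\gamma^{-1/3}$ for any fixed power of $\gamma$ in time. Likewise, a process started with $|r_0|\le\gamma^{-1/3}$ stays in $\cT$ for that long. Now $1/k\le\gamma^C$. By the strong Markov property, it suffices to prove that the first switching time $\tau$ satisfies
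\begin{equation}\label{eq:lap}
\mathbb E\big[e^{-zk\tau};\ \text{forward}\big]=\frac{k_+/k}{1+z}+o(1)\qquad(z>0),
\end{equation}
uniformly over starting points $(x_0,r_0)$ with $|r_0|\le\gamma^{-1/3}$. The backward case follows by reflection.

Let $F=F_\nu$ solve $\bar L_\nu F=zkF$ on $[x_{-1},x_1]$ with $F(x_{-1})=0$ and $F(x_1)=1$. It is increasing. Put $V=\partial_\xi F+zkF$. By \eqref{eq:xi}, the first four $\xi$-derivatives of $F$ and the first two of $V$ are $O(V)$. So $(F,V/\ell)$ is $1$-regular. Also $V\le C$, because $|\partial_\xi V|\le CV$ and $V$ has bounded integral over unit intervals of $\xi$. With $\nu=C_0\eps^2$, Lemma~\ref{le:test} gives $|F^+-F|\le C\eps$ and
\[
LF^+\le zkF-\nu F'+C_0\eps^2(F'+zkF/\ell)\le zk(F^++C\eps).
\]
Apply Ito's formula to $e^{-zkt}F^+$ until the first switch or the exit from $\cT$. This bounds the left side of \eqref{eq:lap} above by $F_\nu(x_0)+C\eps$. In the same way, $F^-$ gives the lower bound $F_{-\nu}(x_0)-o(1)$, where the $o(1)$ includes the possibility of leaving $\cT$.

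It remains to evaluate $F(x_0)$. The shifts $\pm\nu$ change $\Delta$ by $o(1)$, so we suppress them. Put
\[
S_+=\int_{x_0}^{x_1}e^{-\Psi},\quad S_-=e^{\cA}S_+,\quad H(x)=\frac{1}{S_++S_-}\int_{x_{-1}}^xe^{-\Psi},\quad \sm_0=\sm\big([x_0-\tfrac T2,x_0+\tfrac T2]\big).
\]
The calculations of Step 3 give $\sm_0S_+\sim1/k_+$, and \eqref{eq:A} gives $H(x_0)\sim k_+/k$. The Green's function representation is
\begin{equation}\label{eq:green}
F(x_0)=H(x_0)-zk(S_++S_-)\int_{x_{-1}}^{x_1}H(x_0\wedge y)\big[1-H(x_0\vee y)\big]F(y)\,\sm(dy).
\end{equation}
If $\alpha>0$, then by \eqref{eq:sizes} the measure $\sm$ concentrates at $x_{-1},x_0,x_1$, while $H$ converges uniformly to a continuous function. If $\alpha<0$, the density of $\sm$ converges in $L^1$, while $H$ becomes constant between ratchet points. In either case, apart from a mass $o(\sm_0)$, the measure $\sm$ has two parts. One has mass $\sm_0$ and lies where $H=H(x_0)+o(1)$. The other has mass $O(\sm_0)$ and lies where $H(1-H)=o(1)$.

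The function $F$ is a convex function of $H$ with values in $[0,1]$. It is therefore uniformly Lipschitz in $H$ near $H(x_0)$, which stays away from $0$ and $1$. Hence the subtracted term in \eqref{eq:green} is
\[
zk\,S_+H(x_0)\,\sm_0F(x_0)+o(1)=zF(x_0)+o(1).
\]
This proves \eqref{eq:lap}.
\end{proof}

Theorem~\ref{th:walk} quantifies the contrast between frequent and rare switching found in \cite{SN}. At the reversal, where $\Delta\to-\beta$, both rates are asymptotic to $\kappa\eta^{|\alpha|}/P(\beta)^2$. For the AR system this is
\[
k_\pm\sim\frac{\omega^3c^{3/2}}{16\sinh^2(\pi c\omega/4)}\,\gamma^{-1/2},
\]
and the coefficient is exponentially small in $c$. For the CR system, the coefficient of $\gamma^{-|\alpha|/2}$ grows like $\pi^{-2}\omega^{3/2}\sqrt{c/2}$ as $c\to\infty$.

\subsection{The Stationary Density Need Not Collapse onto the Ratchet Points}

Let $\bar u(x)\propto\int_x^{x+T}K(x,y)\,dy$ be the stationary density of $\bar L_0$ on $[0,2\pi]$. For a function $\psi$ of the phase, write $\mu(\psi)=\int_{\cT}\psi\,d\mu_\gamma$ and $\bar\mu(\psi)=\int\psi\bar u\,dx$.

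\begin{theorem}\label{th:dens}
For every $2\pi$-periodic $C^2$ function $\psi$,
\[
|\mu(\psi)-\bar\mu(\psi)|\le C\gamma^{-1/2}\|\psi\|_{C^2}.
\]
If $\lim\alpha\ge0$, the stationary law of the phase converges to equal point masses at the ratchet points. If $\lim\alpha<0$, it converges to the $T$-periodic density proportional to $e^U/D$, evaluated at the limiting parameter.
\end{theorem}

\begin{proof}
Let $\sm_1=\sm([0,2\pi])$. Since $\cA$ is bounded, $p\asymp\sm_1e^{-\Psi}$ and $\bar u\,dx\asymp\sm/\sm_1$ on $[0,2\pi]$. Hence $\bar u\,dx\asymp d\xi/q$ and $\bar\mu(p)\asymp\int dx/D_\gamma\asymp1/\eps$.

Consider first a function $\psi>0$ with $\bar\mu(\psi)=1$ and $|\partial_\xi^j\psi|\le C\psi$ for $j=1,2$. By Lemma~\ref{le:reg}, $\psi/q$ changes by a bounded factor over a unit interval of $\xi$. Its $\xi$-integral is bounded, so $\psi\le Cq$. The same argument gives $1\le Cq$.

Let $F$ be a periodic solution of $\bar L_0F=\psi-1$. Integrating $(e^\Psi F')'\,dx=(\psi-1)\,d\sm$ from a zero of $F'$ gives $|F'|\le C\sm_1e^{-\Psi}\le Cp$. The equation $\partial_\xi^2F=\psi-1-a\,\partial_\xi F$ then shows that $(F,p)$ is $1$-regular. Integrate the two inequalities of Lemma~\ref{le:test} against $\mu_\gamma$, with a cutoff as in the proof of Theorem~\ref{th:comp}. This yields
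\begin{equation}\label{eq:boot}
|\mu(\psi)-1|\le C\eps^2\mu(p)+O(\gamma^{-N}).
\end{equation}
By Lemma~\ref{le:reg}, we may take $\psi=p/\bar\mu(p)$. Then \eqref{eq:boot} gives $\mu(\psi)\le2+C\eps\mu(\psi)$, and so $\mu(p)\le C/\eps$. Substituting this back into \eqref{eq:boot} bounds its right side by $C\eps$. Any $C^2$ function becomes admissible after adding a constant and normalizing, which proves the estimate.

If $\lim\alpha\ge0$, then \eqref{eq:sizes} shows that $\sm_1\to\infty$, while $\sm$ stays bounded away from the ratchet points. So $\bar u$ concentrates at these points, with equal weights by periodicity. If $\lim\alpha<0$, then $\int_x^{x+T}e^{-\Psi}\sim S_+$ for each $x\in(0,T)$, and this integral is at most $CS_+$ for all such $x$. The density of $\sm$ is uniformly integrable, so \eqref{eq:outer} identifies the limit.
\end{proof}

For the AR system at $K_{AR}=4$, the limiting density is
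\[
\frac{\beta\,e^{\beta x}}{2(e^{\pi\beta}-1)}\quad(0<x<\pi),\qquad \beta=\frac{c\omega}{2},
\]
repeated with period $\pi$. This corrects the conclusion of \cite[Section 5.1]{SN} that the density converges to a delta function at one ratchet point. The ratchet points are invariant for the usual phase model, but they are repelling, with Lyapunov exponent $\sigma^2/2$. For large $c$ the sawtooth is sharply peaked, and so it resembles a delta function. In the CR system, the law does concentrate when $c\ge1$, with mass $\frac12$ at each ratchet point. For $c<1$, the limiting density is proportional to $e^{\beta x}(\sin x)^{|\alpha|-1}$.

\section{Discussion}

We have shown that one additional term repairs stochastic phase reduction at the singular point found in \cite{SN}. For a planar cycle, this term is the square of the deterministic phase speed multiplied by the amplitude relaxation time $1/(\gamma\Lambda)$. The term has order $1/\gamma$, but its effects are much larger. It moves the reversal by order $\gamma^{-1/2}$, and it produces switching at a rate of order $\gamma^{-|\alpha|/2}$. The exponent is fixed by the slope of the Ito drift and the curvature of the diffusivity at the ratchet point. The sign of $\alpha$ decides whether the oscillator waits at the ratchet points or between them.

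The results have three limitations. First, our constants are not uniform as $c\to\infty$, so we make no claim about accuracy when $c$ is comparable to $\gamma$, as in several simulations of \cite{SN}. Second, Theorem~\ref{th:walk} is proved only for bounded $\Delta$ and nonzero $\alpha$, although the flux formula has neither restriction. Third, Theorem~\ref{th:comp} excludes ratchet points that push in opposite directions with drifts much larger than $\gamma^{-1/2}$. This cannot happen in the CR and AR systems. In an asymmetric oscillator it traps the phase, and we expect escape to require large deviations of the amplitude. The escape rate in that regime remains to be determined.

\end{document}
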